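# A realistic GOOFy Three Higgs Doublet Model without soft breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

A three-Higgs doublet model with a GOOFy symmetry was recently proposed. Its only known vacuum gives a trivial CKM matrix, so the symmetry had to be softly broken. We show that this breaking is unnecessary. The unbroken potential has a second phase, whose tree-level global minima we obtain in closed form from a sum of squares. In this phase the GOOFy Yukawa couplings reproduce the six quark masses and the CKM matrix exactly. A second extension of the symmetry to fermions has no tree-level flavour-changing neutral currents. Both versions are renormalization-group invariant to all orders. We also show that exact alignment suppresses the Higgs diphoton rate by at least 10% in any GOOFy three-doublet model with charged scalars above 89 GeV. A benchmark point in the new phase evades this bound and has the Standard Model rate.

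## 1 Introduction

Nothing in the Standard Model (SM) fixes the number of Higgs doublets. Models with several doublets have many parameters, and they become predictive when those parameters obey relations that survive renormalization. Such relations normally come from Higgs-family or generalised CP symmetries.

Ferreira, Grzadkowski, Ogreid and Osland [1] found renormalization-group (RG) invariant relations in the two-Higgs doublet model (2HDM) that have neither origin. These are now called GOOFy relations. They have been extended to fermions [2,3] and explained through outer automorphisms [3,4] and spurions [5,6]. GOOFy potentials for the three-Higgs doublet model (3HDM) were classified in [7,8].

De Medeiros Varzielas, Ferreira and Oliveira [9] built a GOOFy 3HDM with fermions and checked its RG invariance to two loops. They found only the vacuum $(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$, and argued that it is unique. That vacuum gives either massless quarks or no quark mixing. They therefore broke the symmetry softly and fitted the quark sector numerically. Their scan always gave a diphoton rate below the SM value, outside the CMS $3\sigma$ range.

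In this work we keep the potential of [9] and leave its symmetry unbroken. Section 2 shows that the vacuum is not unique, gives an exact solution of the quark sector in the new vacua, and proves RG invariance to all orders. Section 3 treats the scalar spectrum, the diphoton rate and a benchmark point. Section 4 contains our conclusions. All numbers are direct evaluations of the displayed or cited formulas; no scan is used.

## 2 The model

### 2.1 GOOFy symmetries

Write the potential as $V=\Phi^\dagger Y\Phi+V_4$. The transformation of [9] is $\Phi_j\to\Phi_{j+1}^*$, $\Phi_j^\dagger\to-\Phi_{j+1}^T$, with $j$ taken modulo 3. The extra minus sign cancels in $V_4$ and reverses the quadratic term. The extra factors of $i$ in the fermion transformations can be absorbed by rephasing [2,9].

We can therefore use the following equivalent definition. A model is GOOFy if an ordinary unitary or antiunitary transformation $g$ preserves all dimension-four terms and sends $Y\to-Y$. For the model of [9], $g$ is $\Phi_j\to\Phi_{j+1}^*$.

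### 2.2 The potential in the $\mathbb Z_3$ basis

Define doublets $\chi_0,\chi_1,\chi_2$ and their bilinears by

$$\Phi_j=\frac1{\sqrt3}\sum_{k=0}^2\omega^{k(j-1)}\chi_k ,\qquad K_{ab}=\chi_a^\dagger\chi_b . \tag{1}$$

The group generated by $g$ is also generated by

$$\mathbb Z_3:\ \chi_k\to\omega^k\chi_k,\qquad {\rm CP}:\ \chi_k\to\chi_{-k}^* . \tag{2}$$

Introduce the combinations

$$N=K_{00}+K_{11}+K_{22},\qquad N'=K_{00}-\tfrac12(K_{11}+K_{22}),\qquad \Sigma=K_{11}-K_{22},$$

$$U_1=K_{01}+K_{20}+K_{12},\qquad U_2=K_{12}-\tfrac12(K_{01}+K_{20}),\qquad U_3=K_{01}-K_{20}.$$

The first three are $\mathbb Z_3$ neutral and the $U_i$ have charge one. Under CP, $\Sigma$ and $U_3$ change sign and the others are unchanged. Substituting (1) in the potential of [9] gives

$$\begin{aligned}V={}&-\mu^2\Sigma+\Lambda_0N^2+\Lambda_6NN'+\tfrac13(\Lambda_2+\Lambda_4)N'^2+\tfrac14(\Lambda_3+\Lambda_5)\Sigma^2\\&+\Lambda_1|U_1|^2+\tfrac13(2\Lambda_2-\Lambda_4)|U_2|^2+\tfrac14(2\Lambda_3-\Lambda_5)|U_3|^2\\&-2\Lambda_7\,{\rm Re}(U_2U_1^*)+\tfrac2{\sqrt3}\Lambda_8\,{\rm Im}(U_2U_1^*),\end{aligned}\tag{3}$$

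where $\mu^2=\sqrt3M/2$, and $M$ and $\Lambda_i$ are the parameters of [9].

The quartic part of (3) is the most general one invariant under (2). For $\Lambda_8=0$ it is also invariant under the unitary exchange $\tau:\chi_1\leftrightarrow\chi_2$. In this basis, the vacuum of [9] is the one in which only $\chi_1$ has a vacuum expectation value (vev).

### 2.3 Electroweak symmetry breaking

Choose any real unit vector $n=(n_0,n_1,n_2)$ with $n_0n_1n_2\neq0$ and $|n_1|>|n_2|$, and set

$$r=\frac{n_0^2}{n_1^2+n_2^2},\qquad w=\frac{n_1n_2}{n_0^2},\qquad z=\frac{n_0(n_1+n_2)}{n_1n_2},\qquad \Sigma_0=\frac{v^2}{2}(n_1^2-n_2^2).$$

We build the potential from quantities that vanish at the desired minimum, as in Georgi's form of the 2HDM [10]:

$$P=K_{00}-r(K_{11}+K_{22}),\qquad D=K_{01}+K_{20}-zK_{12},$$

$$E=\tfrac12(\chi_1\otimes\chi_2+\chi_2\otimes\chi_1)-w\,\chi_0\otimes\chi_0,$$

$$G_0=K_{11}K_{22}-|K_{12}|^2,\qquad G_1=K_{00}(K_{11}+K_{22})-|K_{01}|^2-|K_{02}|^2 .$$

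The Cauchy–Schwarz inequality gives $G_0,G_1\geq0$. The squared norm of the $SU(2)_L$ tensor $E$ is

$$\|E\|^2=\tfrac12\left(K_{11}K_{22}+|K_{12}|^2\right)-2w\,{\rm Re}(K_{01}K_{02})+w^2K_{00}^2 .$$

Now consider

$$V=\beta(\Sigma-\Sigma_0)^2-\beta\Sigma_0^2+\alpha P^2+\gamma|D|^2+\delta\|E\|^2+b_0G_0+b_1G_1, \tag{4}$$

with

$$\alpha,\ \beta,\ \gamma,\ \delta,\ b_1>0,\qquad b_0>-r\min(b_1,\,4r\alpha). \tag{5}$$

The only quadratic term is $-2\beta\Sigma_0\Sigma$. Every quartic term is invariant under (2) and under $\tau$. Thus (4) is a case of the unbroken potential (3), with $\mu^2=2\beta\Sigma_0$ and $\Lambda_8=0$.

**Result 1.** *Under conditions (5), the quartic part of (4) is strictly positive for nonzero fields. Up to gauge transformations, the global minima are exactly*

$$\langle\chi_k\rangle=\frac{v}{\sqrt2}\begin{pmatrix}0\\ \omega^{k\ell}\,n_k\end{pmatrix},\qquad \ell=0,1,2. \tag{6}$$

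To prove this, introduce the isotriplet

$$\vec P=\chi_0^\dagger\vec\sigma\chi_0-r\left(\chi_1^\dagger\vec\sigma\chi_1+\chi_2^\dagger\vec\sigma\chi_2\right).$$

The identity $(\chi_a^\dagger\vec\sigma\chi_a)\cdot(\chi_b^\dagger\vec\sigma\chi_b)=2|K_{ab}|^2-K_{aa}K_{bb}$ gives

$$|\vec P|^2=P^2-4r^2G_0+4rG_1 .$$

Conditions (5) allow us to choose $\alpha'$ with

$$\max\left(0,-\frac{b_0}{4r^2}\right)<\alpha'<\min\left(\alpha,\frac{b_1}{4r}\right).$$

Then

$$\begin{aligned}V+\beta\Sigma_0^2={}&\beta(\Sigma-\Sigma_0)^2+(\alpha-\alpha')P^2+\alpha'|\vec P|^2+\gamma|D|^2+\delta\|E\|^2\\&+(b_0+4r^2\alpha')G_0+(b_1-4r\alpha')G_1 .\end{aligned}\tag{7}$$

This is a sum of non-negative terms with positive coefficients, and all of them vanish at (6). Conversely, suppose that they all vanish.

1. The conditions $\Sigma=\Sigma_0>0$ and $P=0$ give $\chi_0\neq0$.
2. The condition $G_1=0$ makes $\chi_1$ and $\chi_2$ parallel to $\chi_0$. We may choose a gauge with $\chi_k=(0,f_k)^T/\sqrt2$ and $f_0=\rho n_0$, where $\rho>0$.
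3. The conditions $P=0$ and $E=0$ read $|f_1|^2+|f_2|^2=\rho^2(n_1^2+n_2^2)$ and $f_1f_2=\rho^2n_1n_2$. Hence $|f_1|$ and $|f_2|$ equal $\rho|n_1|$ and $\rho|n_2|$ in some order.
4. The condition $\Sigma=\Sigma_0$ fixes the order and gives $\rho=v$. Thus $f_1=vn_1e^{i\theta}$ and $f_2=vn_2e^{-i\theta}$.
5. Finally, $D=\tfrac12v^2n_0(n_1+n_2)(e^{i\theta}-e^{-2i\theta})$, which vanishes only for $e^{3i\theta}=1$.

This gives (6). The quartic part of $V$ is the right-hand side of (7) with $\Sigma_0$ set to zero. If it vanished at a nonzero field, $P=0$ would give $\chi_0\ne0$. Steps 2 and 3 would then give $|f_1|\neq|f_2|$, contradicting $\Sigma=0$. This completes the proof.

The vacuum of [9] is therefore not unique, and it is never the global minimum of (4). Rescaling all the coefficients of (4) leaves its minima unchanged, so the new phase also exists at arbitrarily weak coupling. It breaks $\mathbb Z_3$ spontaneously, which is what permits quark mixing. From here on we take $\ell=0$ and write

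$$n=(n_0,\ s\cos\varphi,\ s\sin\varphi),\qquad s>0 .$$

### 2.4 Including fermions

#### 2.4.1 The CP-type extension

Assign $\mathbb Z_3$ charge $-k$ to three right-handed down quarks $d_{Rk}$, and let CP exchange $d_{R1}$ and $d_{R2}$. All other fermions are $\mathbb Z_3$ neutral and have the standard CP transformation. The invariant Yukawa Lagrangian is

$$-\mathcal L_Y=\overline Q_L\left(y\,\chi_0d_{R0}+x\,\chi_1d_{R1}+x^*\chi_2d_{R2}\right)+\overline Q_L\Delta\tilde\chi_0u_R+\overline L_L\Pi\chi_0e_R+{\rm h.c.} \tag{8}$$

Here $x\in\mathbb C^3$ and $y\in\mathbb R^3$, while $\Delta$ and $\Pi$ are real $3\times3$ matrices.

To compare with [9], return to the $\Phi_j$ and put $d_{R1,2}=(d_a\pm id_b)/\sqrt2$. The down-type Yukawa matrices are then real and obey $\Gamma_{j+1}=\Gamma_jX$, where $X$ is a rotation by $2\pi/3$. The up-type and lepton matrices do not depend on $j$. Up to an overall phase, these matrices solve the GOOFy conditions of [9] with a trivial left-handed rotation. Textures of this kind were discarded there because they leave fermions massless in the vacuum $(1,\omega,\omega^2)$.

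In the vacuum (6), the mass matrices are

$$M_u=\frac{vn_0}{\sqrt2}\,\Delta,\qquad M_d=\frac v{\sqrt2}\,\left(n_0y,\ n_1x,\ n_2x^*\right), \tag{9}$$

where $M_d$ is written in columns. CP is broken by $|n_1|\ne|n_2|$, a mechanism known from [11]. Complex CKM matrices from real Yukawa couplings were also obtained in [12]. Softly broken generalised CP 3HDMs were fitted numerically in [13]. In the present model the fit can be solved exactly.

**Result 2.** *Take any nonzero, non-degenerate quark masses and any CKM matrix with Jarlskog invariant $J\neq0$. For each ordering $(i,j,k)$ of $(d,s,b)$, these data are reproduced exactly by (9) at*

$$|\cot2\varphi|=\frac{|J|}{|V_{ui}V_{ci}V_{ti}|}\ \frac{|m_k^2-m_j^2|}{m_jm_k}, \tag{10}$$

*with no flavour-changing neutral couplings of quark $i$ or of the up-type quarks. Exact solutions also exist for every value of $|\cot2\varphi|$ between the values (10). The component $n_0\neq0$ is arbitrary.*

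Choose $\Delta$ so that $M_u$ is the diagonal up-quark mass matrix. We must then solve $M_dM_d^\dagger=H$, where

$$H=V_{\rm CKM}\,{\rm diag}(m_d^2,m_s^2,m_b^2)\,V_{\rm CKM}^\dagger$$

and the phases of the rows of $V_{\rm CKM}$ are free.

The matrix $B={\rm Re}\,H$ is positive definite, and $B^{-1/2}({\rm Im}\,H)B^{-1/2}$ is real and antisymmetric. Let a real orthogonal matrix $O$ bring the latter to its normal form. The columns $a_0,a_1,a_2$ of $B^{1/2}O$ then satisfy

$${\rm Re}\,H=\sum_la_la_l^T,\qquad {\rm Im}\,H=\epsilon\left(a_2a_1^T-a_1a_2^T\right),\qquad 1-\epsilon^2=\frac{\det H}{\det B},$$

with $\epsilon\geq0$. Positivity of $H$ gives $\epsilon<1$, and $J\ne0$ gives $\epsilon>0$. With $a=a_1+ia_2$, we have

$$H=a_0a_0^T+\frac{1+\epsilon}2\,aa^\dagger+\frac{1-\epsilon}2\,a^*a^T .$$

Comparison with (9) gives the solution

$$\cos2\varphi=\epsilon,\qquad y=\frac{\sqrt2\,a_0}{vn_0},\qquad x=\frac{\sqrt2\,a}{vs}. \tag{11}$$

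Result 1 supplies potentials whose global minimum has this value of $\varphi$.

To obtain (10), use the row phases to make column $V_i$ of the CKM matrix real. It is then an eigenvector of $B$ and is annihilated by ${\rm Im}\,H$. It follows that $y\propto V_i$ and $x\perp V_i$, so quark $i$ has only flavour-diagonal neutral couplings.

On the plane orthogonal to $V_i$ we have $H=m_j^2+(m_k^2-m_j^2)V_kV_k^\dagger$. Therefore

$$\frac{\epsilon^2}{1-\epsilon^2}=\frac{\det B}{\det H}-1=\frac{(m_k^2-m_j^2)^2}{m_j^2m_k^2}\,\kappa^2,\qquad \kappa=\left|{\rm Re}\,V_k\times{\rm Im}\,V_k\right| .$$

The cross product is parallel to $V_i$. Its first component gives $|{\rm Im}(V_{ck}V_{tk}^*)|=\kappa|V_{ui}|$, and hence $|J|=\kappa|V_{ui}V_{ci}V_{ti}|$. This proves (10). The row phases form a connected set on which $\epsilon$ is continuous, so all intermediate values occur as well. This completes the proof.

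We now insert the measured values [14]: $J\simeq3.1\times10^{-5}$, $m_b/m_s\simeq54$ and $m_s/m_d\simeq20$. Equation (10) gives $|\cot2\varphi|\simeq0.89$ for $i=d$ and $|\cot 2\varphi|\simeq4.0$ for $i=b$. These correspond to $|n_2/n_1|\simeq0.45$ and $0.12$, and every ratio in between fits the quark data.

For $i=d$, the only flavour-changing neutral couplings connect $b$ and $s$. There is then no tree-level contribution to $K$, $D$ or $B_d$ mixing. This last property is a choice of parameters, not an RG-invariant relation. In all cases a diagonal $\Pi$ gives the charged lepton masses without lepton flavour violation.

#### 2.4.2 The flavour-type extension

The quartic part of (4) is also invariant under the unitary group $S_3$ generated by $\mathbb Z_3$ and $\tau$, and its quadratic term is odd under $\tau$. We may therefore take $g=\tau$, which is a flavour-type GOOFy transformation [3].

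Let all fermions be $S_3$ singlets, as is done for ordinary $S_3$ models in [15]. They then couple only to $\chi_0$, through arbitrary complex matrices. In the vacuum of [9] this assignment would leave all fermions massless. In (6) we have $n_0\neq0$, so it accommodates any masses and CKM matrix, with natural flavour conservation [16].

### 2.5 Renormalization group invariance of GOOFy parameter relations

**Result 3.** *The GOOFy relations of both extensions, including those on the Yukawa couplings, are preserved to all orders in the $\overline{\rm MS}$ scheme.*

The proof is the covariance argument of [3–6], applied to this model. Let $\lambda$ denote all the dimensionless couplings. The counterterms are polynomial in $Y$, which is the only dimensionful parameter. Dimensional analysis therefore gives

$$\dot\lambda=\beta_\lambda(\lambda),\qquad \dot Y=\mathcal A_\lambda(Y),$$

where the dot is the logarithmic scale derivative and $\mathcal A_\lambda$ is real-linear.

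Relabelling the fields by $g$ maps each diagram with parameters $(\lambda,Y)$ to the corresponding diagram with parameters $(g\lambda,gY)$. Any accompanying shift of a $\theta$ term does not enter perturbation theory. Thus, if $(\lambda,Y)$ solves the RG equations, so does $(g\lambda,gY)$. By linearity, so does $(g\lambda,-gY)$.

The GOOFy relations state that $(\lambda,Y)$ and $(g\lambda,-gY)$ coincide at one scale. By uniqueness of solutions, they coincide at every scale, at any loop order. The $\mathbb Z_3$ is an ordinary symmetry and is also preserved. This completes the proof.

## 3 The model in the new phase

### 3.1 Scalar spectrum and interactions

We use the Higgs basis formed by $n$ and

$$\nu_1=(-s,\ n_0\cos\varphi,\ n_0\sin\varphi),\qquad \nu_2=(0,\ \sin\varphi,\ -\cos\varphi).$$

Let $c_\pm=\cos\varphi\pm\sin\varphi$ and $q=n_0(2+\sin2\varphi)/\sin2\varphi$. Up to normalisation, the linear variations of $P$, $\Sigma$, $E$, ${\rm Re}\,D$ and ${\rm Im}\,D$ are given in this basis by

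$$p=(0,-n_0/s,0),\qquad t=s\,(s\cos2\varphi,\ n_0\cos2\varphi,\ \sin2\varphi),$$

$$u=s\,(0,\ \sin2\varphi/n_0,\ -\cos2\varphi),\qquad d=(0,-c_+,qc_-),\qquad d'=(0,c_-,qc_+).$$

Each bracket in (4) vanishes at the vacuum, so the mass matrices are sums of outer products:

$$\begin{aligned}M_{\rm even}^2/v^2&=2\alpha\,pp^T+2\beta\,tt^T+\tfrac\gamma2\,dd^T+\tfrac\delta2\,uu^T,\\ M_{\rm odd}^2/v^2&=\tfrac\gamma2\,d'd'^T+\tfrac\delta2\,uu^T,\\ M_\pm^2/v^2&=\tfrac12\,{\rm diag}\left(0,\ b_1,\ n_0^2b_1+s^2b_0\right)+\tfrac\delta4\,uu^T .\end{aligned}\tag{12}$$

The real and imaginary parts of the neutral fields do not mix at tree level.

All physical squared masses are positive. The vectors $p,t,d$ are linearly independent. The physical block of $M^2_{\rm odd}$ has determinant $\frac94\gamma\delta v^4(n_1+n_2)^2$. Finally, (5) gives $b_1>0$ and $n_0^2b_1+s^2b_0>0$.

The minima (6) are thus non-degenerate, and $V_4$ is strictly positive. By the implicit function theorem, they persist as neutral global minima under small changes of all ten parameters of (3). The new phase occupies an open region of parameter space.

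Let $M_0^2$ be the lower $2\times2$ block of $M^2_{\rm even}$ at $\beta=0$, let $m_0^2$ be its smaller eigenvalue, and write $t=(t_0,t_\perp)$. The $\beta$ term has rank one. A state $h$ with $m_h<m_0$ and unit eigenvector $e$ therefore satisfies

$$\frac1{2\beta v^2}=\frac{t_0^2}{m_h^2}-t_\perp^T(M_0^2-m_h^2)^{-1}t_\perp,\qquad e\propto\left(\frac{t_0}{m_h^2},\ -(M_0^2-m_h^2)^{-1}t_\perp\right). \tag{13}$$

For large enough $m_0$, the first equation gives a positive $\beta$ with $m_h=125$ GeV. Writing the coupling modifier to gauge bosons as $\kappa_V=e\cdot n=\cos\vartheta$, the second gives

$$|\tan\vartheta|\leq\frac{|t_\perp|}{|t_0|}\,\frac{m_h^2}{m_0^2-m_h^2}.$$

The state $h$ is thus SM-like when the other even states are heavy. This is the alignment mechanism of Gildener–Weinberg models [17], since $n$ is a flat direction at $\beta=0$.

We also need the coupling $g_c$ of $h$ to a charged state whose real unit eigenvector is $c$ in the $\chi$ basis. In a real neutral background $f$, the terms of (4) quadratic in that state have coefficient

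$$\begin{aligned}m_c^2(f)={}&2\alpha P\left[c_0^2-r(c_1^2+c_2^2)\right]+2\beta(\Sigma-\Sigma_0)(c_1^2-c_2^2)+2\gamma D\,(c_0c_1+c_0c_2-zc_1c_2)\\&+\tfrac\delta4(f_1c_2+f_2c_1-2wf_0c_0)^2+\tfrac{b_0}2(f_1c_2-f_2c_1)^2+\tfrac{b_1}2\sum_{a=1,2}(f_0c_a-f_ac_0)^2 ,\end{aligned}\tag{14}$$

with $K_{ab}=f_af_b/2$. The coupling is $g_c=e\cdot\nabla_fm_c^2$, evaluated at $f=vn$.

### 3.2 The diphoton rate in the alignment limit

The one-loop amplitude for $h\to\gamma\gamma$ from the $W$, the top quark and the charged scalars is [18]

$$A=-8.33\,\kappa_V+1.84\,\kappa_t+\sum_c\frac{v\,g_c}{2m_c^2}\,A_0\!\left(\frac{m_h^2}{4m_c^2}\right),\qquad A_0(\zeta)=\frac{\arcsin^2\!\sqrt\zeta-\zeta}{\zeta^2}. \tag{15}$$

The SM value is $A_{\rm SM}=-6.49$, and we define $\kappa_\gamma=A/A_{\rm SM}$. For $0<\zeta\le1/2$, the loop function lies between $1/3$ and $1/2$.

Charged scalars that get their mass from the vev are known to reduce this amplitude [19]. The GOOFy condition turns that tendency into a general bound.

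**Result 4.** *In any GOOFy 3HDM with exact alignment, $\kappa_\gamma^2\leq0.90$ at one loop if both charged masses exceed $m_h/\sqrt2$. If both exceed 130 GeV, then $\kappa_\gamma^2\leq0.85$.*

Since $g$ sends $Y$ to $-Y$, the spectrum of $Y$ is $(-\mu^2,0,\mu^2)$. The potential is a sum of homogeneous terms of degrees two and four. At a stationary point, Euler's theorem then shows that the neutral mass matrix maps the vev direction $n$ to $-2Yn$.

Exact alignment means that $n$ is the eigenvector of $h$, so $Yn=-\frac12m_h^2\,n$. The restriction of $Y$ to the plane orthogonal to $n$ therefore has eigenvalues $0$ and $m_h^2/2$.

Along $n$, the charged mass matrix is $Y$ plus a term quadratic in the field. Hence $g_c=2(m_c^2-Y_{cc})/v$, with $Y_{cc}\geq0$ and $\sum_cY_{cc}=m_h^2/2$. If the lighter charged mass $m$ exceeds $m_h/\sqrt2$, each factor $1-Y_{cc}/m_c^2$ lies in $[0,1]$. It follows that

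$$\frac13\left(2-\frac{m_h^2}{2m^2}\right)\ \leq\ A-A_{\rm SM}\ \leq\ 1 .$$

Both bounds follow by inserting the corresponding values of $m$.

This explains, in the alignment limit, the destructive interference seen in the scan of [9]. It applies to their softly broken model, which is GOOFy with $g={\rm CP}$. The vacua (6) are not eigenvectors of $Y$, so the bound does not apply to them.

### 3.3 A benchmark point

We use the flavour-type extension, with $v=246$ GeV and

$$n=\frac{(6,5,-2)}{\sqrt{65}},\qquad (\alpha,\beta,\gamma,\delta,b_0,b_1)=(2.6,\ 1.7,\ 2,\ 1.6,\ -10.8,\ 9). \tag{16}$$

In the notation of [9], this corresponds to $M\simeq0.634\,v^2$, $\Lambda_8=0$ and

$$(\Lambda_0,\dots,\Lambda_7)\simeq(1.54,\ 2.60,\ 4.57,\ -0.70,\ -2.33,\ 17.50,\ 0.44,\ -5.83).$$

The ratio $|n_2/n_1|=0.4$ also lies in the range allowed for the CP-type extension.

In units of $v^2$, and omitting the Goldstone bosons, (12) gives

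$$M^2_{\rm even}=\begin{pmatrix}0.3549&0.3954&-0.5060\\0.3954&7.5126&0.6997\\-0.5060&0.6997&4.2869\end{pmatrix},$$

$$M^2_{\rm odd}=\begin{pmatrix}1.9962&-0.7844\\-0.7844&0.8077\end{pmatrix},\qquad M_\pm^2=\begin{pmatrix}4.6533&0.1198\\0.1198&0.1767\end{pmatrix}.$$

Table 1 lists the eigenstates. The fermion coupling modifier $\xi$ of a state is its $\chi_0$ component divided by $n_0$.

**Table 1.** Scalar spectrum at the point (16).

| State | Mass (GeV) | Components along $(n,\nu_1,\nu_2)$ | $\xi$ |
|---|---|---|---|
| $h$ | 125.1 | $(0.988,\,-0.067,\,0.136)$ | $1.049$ |
| $H_1$ | 506 | $(0.146,\,0.189,\,-0.971)$ | $-0.024$ |
| $H_2$ | 681 | $(0.039,\,0.980,\,0.197)$ | $-0.840$ |
| $A_1$ | 159 | $(0,\,0.445,\,0.896)$ | $-0.399$ |
| $A_2$ | 380 | $(0,\,0.896,\,-0.445)$ | $-0.804$ |
| $H_1^\pm$ | 102 | $(0,\,-0.027,\,1.000)$ | $0.024$ |
| $H_2^\pm$ | 531 | $(0,\,1.000,\,0.027)$ | $-0.897$ |

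#### 3.3.1 Experimental and theoretical constraints

- **Boundedness from below.** With $r=36/29$, conditions (5) hold. By Result 1 the potential is bounded from below and the vacuum is the global minimum.

- **Perturbative unitarity.** The largest eigenvalue of the scattering matrices [20] comes from the isosinglet channel spanned by $K_{00}$ and $(K_{11}+K_{22})/\sqrt2$. That block has diagonal entries $16.3$ and $41.5$ and off-diagonal entry $-2.7$. Its larger eigenvalue is $41.8$, below the bound $16\pi$ used in [9].

- **Oblique parameters.** Let $F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy$. For two classes of states, let $\mathcal F$ be the sum of $F(m_a^2,m_b^2)$ weighted by the squared overlaps of their eigenvectors. The scalar part of $T$ is [21]
$$16\pi^2v^2\alpha_{\rm em}T=\mathcal F_{\pm,\rm even}+\mathcal F_{\pm,\rm odd}-\mathcal F_{\rm even,odd}=(1.887+0.710-2.490)\,v^2 .$$
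The gauge-boson terms add $-0.004\,v^2$, giving $T\simeq0.08$. The corresponding formula for $S$, with $m_Z$ neglected against the scalar masses, gives $S\simeq0.07$. These values lie in the $2\sigma$ region of the electroweak fit [14].

#### 3.3.2 $b\to s\gamma$ constraints

The charged scalars have Type I couplings. In terms of the leading-order loop functions of [22], with $m_t=163$ GeV,

$$\Delta C_{7,8}=\sum_c\xi_c^2\left[\tfrac13F^{(1)}_{7,8}-F^{(2)}_{7,8}\right]\simeq(0.044,\ 0.049).$$

The linearised expression of [23] then gives

$$\delta{\rm BR}=-(8.22\,\Delta C_7+1.99\,\Delta C_8)\times10^{-4}\simeq-4.6\times10^{-5}.$$

This is within the window $|\delta{\rm BR}|<5\times10^{-5}$ adopted in [9].

#### 3.3.3 Precision Higgs data

Table 1 gives $\kappa_V=0.988$ and $\kappa_f=1.049$. Equation (14) gives $g_{H_1^\pm}=-0.379\,v$ and $g_{H_2^\pm}=9.74\,v$. The two charged states contribute $-0.461$ and $+0.351$ to (15), so their net interference with the $W$ loop is constructive. We obtain $A=-6.42$ and $\kappa_\gamma=0.99$.

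The total width relative to the SM is $\kappa_H^2\simeq0.76\,\kappa_f^2+0.24\,\kappa_V^2=1.07$. The gluon-fusion signal rates $R_X=\kappa_f^2\kappa_X^2/\kappa_H^2$ are

$$R_{\gamma\gamma}\simeq1.00,\qquad R_{WW}=R_{ZZ}\simeq1.00,\qquad R_{bb}=R_{\tau\tau}\simeq1.13 .$$

The diphoton deficit is therefore not forced by the GOOFy symmetry, even when boundedness from below and unitarity are imposed.

## 4 Conclusions

The GOOFy 3HDM of [9] does not need soft breaking to describe the quark sector. Its unbroken potential has an open region of parameter space with $\mathbb Z_3$-breaking global minima, given explicitly by (4)–(6). In those vacua the CP-type Yukawa couplings reproduce the quark masses and CKM matrix exactly. The flavour-type extension does the same with natural flavour conservation, and both are RG invariant to all orders. We also proved a diphoton bound for every aligned GOOFy 3HDM, and gave a point in the new phase with $R_{\gamma\gamma}\simeq1$.

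The vacuum analysis is at tree level, and the benchmark is not a global fit. It is strongly coupled and would fail the stricter unitarity bound $8\pi$. Its lighter charged scalar lies below the 130 GeV cut used in [9]. We have not applied direct searches, which could exclude this particular point because several states have sizeable top couplings. Loop-induced meson mixing, tree-level $B_s$ mixing in the CP-type extension, and the domain walls of the broken $\mathbb Z_3$ also remain to be studied. The parametrisation (4) is a convenient starting point for that work, since it guarantees the global minimum without numerical minimisation.
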